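\documentclass[reqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\del}{\mathrm{del}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wK}{\widetilde{K}}
\newcommand{\an}[1]{$\langle\,\text{#1}\,\rangle$}
\renewcommand{\leq}{\leqslant}
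\renewcommand{\geq}{\geqslant}

\begin{document}
\title{\Large\bfseries Homological stability for moduli spaces of\\
disconnected submanifolds via general position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Palmer proved that the space of $n$ disjoint, partially parametrised copies of a closed $p$-manifold in an $m$-manifold with boundary is homologically stable in degrees at most $\frac n2$, provided that $m\geq 2p+3$. We give a short and elementary proof, with the same hypotheses and the same range. By general position, a family of configurations with fewer than $n$ parameters can be deformed so that, at every parameter value, some copy occupies one of a fixed list of positions in the boundary. Stability then follows from the transfer and the Mayer--Vietoris sequence.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a connected manifold of dimension $m\geq 2$ with non-empty boundary, and consider the space of unordered configurations of $n$ points in its interior. The boundary makes room for one more point, and in low degrees homology does not detect the addition.

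\begin{thm}[\cite{McD75,Seg79,RW13}]\label{t:points}
Adding a point near $\partial M$ to a configuration of $n$ points induces a split injection on homology, which is an isomorphism in degrees at most $\frac n2$.
\end{thm}

\paragraph{\an{i.} Submanifolds in place of points.}
Let $P$ be a closed $p$-manifold embedded in $\partial M$, and let $G$ be an open subgroup of $\Diff(P)$. Replace the points by disjoint embedded copies of $P$, each parametrised up to the action of $G$, and restrict to the path-component containing $n$ parallel copies of $P$ in a collar. Call the resulting moduli space $C_{nP}(M;G)$. The extreme cases $G=\Diff(P)$ and $G=\Diff(P)_0$ give unparametrised submanifolds and submanifolds parametrised up to isotopy.

\begin{thm}[Palmer \cite{Pal21}; see Theorem \ref{t:main}]\label{t:palmer}
Suppose that $p\leq\frac12(m-3)$. Then the map $C_{nP}(M;G)\to C_{(n+1)P}(M;G)$ that adds a copy of $P$ near $\partial M$ induces a split injection on homology, which is an isomorphism in degrees at most $\frac n2$.
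\end{thm}

The purpose of this paper is to prove Theorem \ref{t:palmer} using only singular homology, covering spaces, tubular neighbourhoods and the easy case of Sard's theorem. We need no spectral sequences, semi-simplicial spaces or fibration theorems for embedding spaces. Nor do we assume any earlier stability result, such as Theorem \ref{t:points} or stability for the symmetric groups.

\paragraph{\an{ii.} The idea of the proof.}
Allow the copies of $P$ to touch $\partial M$, which does not change the homotopy type, and write $C_n$ for the resulting space. Fix infinitely many disjoint copies $b_1,b_2,\ldots$ of $P$ in $\partial M$, which we think of as \emph{parking places}. The configurations in which $k$ specified places are occupied form a subspace homotopy equivalent to $C_{n-k}$, and the inclusions between these subspaces are stabilisation maps.

The geometric step (Proposition \ref{p:parking}) deforms any family of dimension less than $n$ until, at every parameter value, some copy is parked. We cover the parameter space by small pieces and select one copy over each piece, in such a way that overlapping pieces select different copies. Each piece receives its own parking place and a path leading there. These paths sweep out sets of dimension at most $p+1$, so they can all be made disjoint, and the selected copies can then travel independently of one another.

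It follows that every homology class of degree less than $n$ is carried by subspaces equivalent to $C_{n-1}$. In degrees less than $\frac n2$, a Mayer--Vietoris induction (Theorem \ref{t:criterion}) shows that their intersections contribute nothing new.

\paragraph{\an{iii.} Related results.}
We know of two earlier approaches to Theorem \ref{t:palmer}.

\paragraph{The original proof.}
Palmer resolves the stabilisation map twice, first by ordered subconfigurations and then by tubes running to the boundary, and analyses each resolution with two spectral sequences. His inputs include the connectivity of the complex of injective words, a theorem of Galatius and Randal-Williams on topological flag complexes \cite{GRW14}, and local triviality theorems for embedding spaces and their quotients.

\paragraph{Representation stability.}
Gu\`es \cite{Gue25} gives a shorter deduction from general theorems. He combines multiple disjunction \cite{GK15} with the higher Blakers--Massey theorem \cite{Goo92} to control the ordered moduli spaces, noting that an easier disjunction lemma suffices when $p\leq\frac12(m-3)$. He then passes to the unordered spaces using the classification of $\mathrm{FI}\sharp$-modules \cite{CEF15} and Nakaoka's stability theorem \cite{Nak60}. His result is stated for unparametrised copies of a submanifold of a ball, in degrees at most $\frac{n-1}2$. It goes beyond Theorem \ref{t:palmer} in ways that we do not recover: it allows handle dimension up to $\frac12(m-2)$ in a slightly smaller range, improves the slope after inverting $2$, and gives periodicity for closed $M$. For other results outside our range of dimensions, see \cite{Kup13} on unlinks in $3$-manifolds and \cite{Bur26} on rational representation stability for links in Euclidean space.

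\paragraph{Ideas taken from earlier work.}
The transfer argument for split-injectivity is Dold's \cite{Dol62}, and it is applied here as in \cite[\S5.2]{Pal21}. Our criterion is a Mayer--Vietoris form of the usual induction going back to Quillen, and the use of injectivity to close such an induction appears in \cite{RW13,Pal21}. Joining objects to the boundary by disjoint arcs is a standard device \cite{HW10,KM18,Kra19}, and the dimension count that separates our paths is the one that separates the tubes of \cite[\S5.5]{Pal21}. Lemma \ref{l:selection} does the job usually done by the connectivity of the complex of injective words \cite{Far79}. Its underlying principle, that an orbit can meet generic walls only a bounded number of times, is familiar in topological dynamics \cite{Kul95}. Our contribution is the parking deformation, together with the observation that it makes resolutions unnecessary.

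\begin{rmk}[\emph{Where the dimension hypothesis enters}]
It is used only in three applications of Lemma \ref{l:disjoint}. Choosing the parking places requires $2p<m-1$, and moving a path off a configuration requires $(p+1)+p<m$. The full hypothesis $2(p+1)<m$ is needed once, to move paths off each other in Step 2 of Proposition \ref{p:parking}.
\end{rmk}

\paragraph{Outline.}
The theorem is stated precisely in \S\ref{s:statement}. The homological part of the argument is isolated in \S\ref{s:criterion}, and \S\ref{s:lemmas} contains three elementary geometric lemmas. These are combined in \S\ref{s:proof}.

\section{Precise formulation of the main result}\label{s:statement}

We work in the setting of \cite[\S2]{Pal21}. Manifolds are smooth, spaces of smooth maps carry the $C^\infty$ topology, and homology has integer coefficients. The data are:
\begin{itemize}
\item[$\circ$] a connected $m$-manifold $M$ with a collar, meaning a proper embedding $\lambda\colon\partial M\times[0,2]\to M$ that satisfies $\lambda(w,0)=w$;
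\item[$\circ$] a non-empty closed $p$-manifold $P$ and an embedding $\iota\colon P\to\partial M$;
\item[$\circ$] an open subgroup $G\leq\Diff(P)$.
\end{itemize}
Neither $M$ nor $\partial M$ need be compact, and $P$ need not be connected.

\begin{notation}
For $r\in[0,2]$ put $M_r=M\smallsetminus\lambda(\partial M\times[0,r])$ and $\iota_r=\lambda(\iota(-),r)$. Thus $M_r$ is open and $M_0$ is the interior of $M$. We abbreviate $\{1,\ldots,n\}\times P$ to $nP$.
\end{notation}

\begin{defn}\label{d:f}
Call a configuration \emph{standard} if each of its members has the form $[\iota_r]$ with $r<2$. For $n\geq0$, let
\[
X\subseteq\Emb(nP,M_1)/(G\wr\Sigma_n)
\qquad\text{and}\qquad
Y\subseteq\Emb((n+1)P,M_0)/(G\wr\Sigma_{n+1})
\]
be the path-components of the standard configurations. The \emph{stabilisation map} $f\colon X\to Y$ is given by $f(c)=c\cup\{[\iota_{1/2}]\}$.
\end{defn}

\begin{athm}\label{t:main}
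If $p\leq\frac12(m-3)$, then $f_*\colon H_i(X)\to H_i(Y)$ is split-injective for every $i$ and is an isomorphism for $i\leq\frac n2$.
\end{athm}

\section{A homological stability criterion}\label{s:criterion}

\subsection{Setup}

Consider a sequence of spaces and maps
\[
C_0\xrightarrow{\;s\;}C_1\xrightarrow{\;s\;}C_2\xrightarrow{\;s\;}\cdots,
\]
and suppose that each $C_n$ is equipped with subspaces $V_1,V_2,\ldots$, which need not be open and need not cover it. We suppress their dependence on $n$. For a finite set $J$ of positive integers put $V_J=\bigcap_{j\in J}V_j$, with $V_\varnothing=C_n$.

\subsection{The criterion}

\begin{thm}\label{t:criterion}
Suppose that the following conditions hold for every $n\geq1$.
\begin{itemize}
\item[\textup{(1)}] The map $s\colon C_{n-1}\to C_n$ is injective on homology.
\item[\textup{(2)}] There are homotopy equivalences $V_J\to C_{n-|J|}$ for $|J|\leq n$, equal to the identity for $J=\varnothing$, under which every inclusion $V_{J\cup\{j\}}\subseteq V_J$ with $j\notin J$ and $|J|<n$ corresponds to $s$ up to homotopy.
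\item[\textup{(3)}] If $K$ is a finite simplicial complex of dimension less than $n$, then every map $K\to C_n$ is homotopic to a map $g$ such that the interiors of the sets $g^{-1}(V_j)$ cover $K$.
\end{itemize}
Then $s_*\colon H_i(C_{n-1})\to H_i(C_n)$ is an isomorphism whenever $2i<n$.
\end{thm}

\begin{proof}
Fix $n\geq1$ and assume the conclusion for all smaller values of $n$. Write $S(-)$ for the singular chain complex. For disjoint finite sets $I\neq\varnothing$ and $J$ of positive integers, define
\[
A(I,J)=\sum_{j\in I}S(V_{J\cup\{j\}})\;\subseteq\;S(V_J).
\]

\textbf{Claim.} \emph{If $2i<n-|J|$, then $H_iA(I,J)$ is generated by the images of the groups $H_i(V_{J\cup\{j\}})$ for $j\in I$.}

\smallskip
We prove this by induction on $|I|$, for all $i$ and $J$ at once. It is clear if $|I|=1$ or $i=0$. Otherwise put $k=n-|J|$, so that $k\geq3$. Choose $l\in I$ and set $I'=I\smallsetminus\{l\}$ and $J'=J\cup\{l\}$. All of our complexes are spanned by sets of singular simplices, so the subcomplexes $A(I',J)$ and $S(V_{J'})$ have sum $A(I,J)$ and intersection $A(I',J')$. This gives a Mayer--Vietoris sequence
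\[
\cdots\longrightarrow H_iA(I',J)\oplus H_i(V_{J'})\longrightarrow H_iA(I,J)
\xrightarrow{\;\partial\;}H_{i-1}A(I',J')\longrightarrow\cdots .
\]
The claim holds for $A(I',J)$, so it is enough to show that $\partial=0$. By exactness, this will follow if the map
\[
\psi\colon H_{i-1}A(I',J')\longrightarrow H_{i-1}(V_{J'})
\]
induced by inclusion is injective.

We have $2(i-1)<k-2$. In particular the claim applies to $H_{i-1}A(I',J')$, which is therefore generated by the images of the groups $H_{i-1}(V_{J'\cup\{j\}})$ for $j\in I'$. These images all coincide. Indeed, for distinct $j,j'\in I'$, condition (2) identifies
\[
H_{i-1}(V_{J'\cup\{j,j'\}})\longrightarrow H_{i-1}(V_{J'\cup\{j\}})
\qquad\text{with}\qquad
s_*\colon H_{i-1}(C_{k-3})\longrightarrow H_{i-1}(C_{k-2}),
\]
which is surjective by the induction on $n$, and the same holds with $j$ and $j'$ exchanged. So for any one $j\in I'$, the first map in
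\[
H_{i-1}(V_{J'\cup\{j\}})\longrightarrow H_{i-1}A(I',J')\xrightarrow{\;\psi\;}H_{i-1}(V_{J'})
\]
is surjective. The composite is injective by (1) and (2). Hence $\psi$ is injective, proving the claim.

\smallskip
Now let $a\in H_i(C_n)$ with $2i<n$. Gluing together the simplices of a representing cycle and subdividing, we may write $a=g_*(a')$, where $g\colon K\to C_n$ is defined on a finite simplicial complex of dimension $i$ \cite[\S2.1]{Hat02}. By (3) and compactness, we may assume that the interiors of the sets $g^{-1}(V_j)$, for $j$ in a finite set $I$, cover $K$. Then $a'$ is represented by a cycle each of whose simplices lies in one of these sets \cite[Proposition 2.21]{Hat02}, so $a$ comes from $H_iA(I,\varnothing)$. By the claim, $a$ is a sum of classes coming from the subspaces $V_j$, and by (2) these lie in the image of $s_*$. Thus $s_*$ is surjective, and it is injective by (1).
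\end{proof}

\section{General position lemmas}\label{s:lemmas}

\subsection{The space of copies of \texorpdfstring{$P$}{P}}

Let $\Emb(P,M)$ be the space of all smooth injective immersions $P\to M$, with no restriction on how they meet $\partial M$. Let $E$ be the path-component of $[\iota]$ in $\Emb(P,M)/G$. We call an element $x\in E$ a \emph{copy}, write $|x|\subseteq M$ for its image, and call copies \emph{disjoint} if their images are. Let $E_0\subseteq E$ be the open subspace of copies that lie in $M_0$.

Fix a metric inducing the topology of $M$. For subsets $Z,Z'\subseteq M$ let $\dist(Z,Z')$ be the infimum of the distances from points of $Z$ to points of $Z'$, which is $\infty$ if either set is empty. For copies $x,x'$ let $d_H(x,x')$ be the Hausdorff distance between $|x|$ and $|x'|$. This is a continuous pseudometric on $E$.

A \emph{route} is a path $\gamma\colon[0,1]\to E$ obtained by concatenating finitely many paths that are induced by smooth isotopies $P\times[0,1]\to M$. Its \emph{trace} $|\gamma|=\bigcup_t|\gamma(t)|$ is the image of a compact $(p+1)$-manifold, namely a disjoint union of cylinders, under a smooth map.

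The first lemma records the standard charts on $E_0$; compare \cite{BF81} and \cite[\S4.5]{Pal21}.

\begin{lem}\label{l:charts}
Let $\epsilon>0$. Every $x\in E_0$ has a contractible open neighbourhood $B\subseteq E_0$ of $d_H$-diameter less than $\epsilon$, in which any two points are joined by a route.
\end{lem}

We call such a set $B$ an \emph{$\epsilon$-chart}.

\begin{proof}
Write $x=[\varphi]$. Choose an open tubular neighbourhood $T\subseteq M_0$ of $|x|$ with fibres of diameter less than $\epsilon/2$, and regard it as a vector bundle $q\colon T\to P$ with zero section $\varphi$. Since $G$ is open in $\Diff(P)$, and hence in $C^\infty(P,P)$, the embeddings $\psi\colon P\to T$ with $q\psi\in G$ form a $G$-invariant open set. Let $B$ be its image in $\Emb(P,M)/G$. The map $[\psi]\mapsto\psi\circ(q\psi)^{-1}$ is a homeomorphism from $B$ to the vector space of smooth sections of $q$, with inverse $\sigma\mapsto[\sigma]$. Straight lines in this vector space give the contraction and the routes.
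\end{proof}

\subsection{Making images disjoint}

We use general position in the following familiar form.

\begin{lem}\label{l:disjoint}
Let $F\colon Q\to N$ and $F'\colon Q'\to N$ be smooth maps of manifolds, possibly with boundary, where $Q$ and $Q'$ are compact and $\dim Q+\dim Q'<\dim N$. Let $U$ be an open subset of the interior of $N$ containing $F(Q)\cap F'(Q')$. Then there are diffeomorphisms $\Phi$ of $N$ with $\Phi(F(Q))\cap F'(Q')=\varnothing$ that are compactly supported in $U$, smoothly isotopic to the identity, and arbitrarily $C^\infty$-close to it.
\end{lem}

\begin{proof}
Choose vector fields $\xi_1,\ldots,\xi_k$, compactly supported in $U$, that span $TN$ over a compact neighbourhood $L$ of $F(Q)\cap F'(Q')$. For $u\in\mathbb R^k$ let $\Phi_u$ be the time-one flow of $\sum u_j\xi_j$. If $D$ is a small enough open ball about $0\in\mathbb R^k$, then $u\mapsto\Phi_u(w)$ is a submersion on $D$ for every $w\in L$, and every solution $(u,a,a')\in D\times Q\times Q'$ of
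\[
\Phi_u(F(a))=F'(a')
\]
has $F(a)\in L$. Treating the interiors and boundaries of $Q$ and $Q'$ separately, we see that the solutions form a finite union of manifolds of dimension at most $k+\dim Q+\dim Q'-\dim N<k$. Their projection to $D$ has measure zero. Take $\Phi=\Phi_u$ for a small $u$ outside this projection.
\end{proof}

\subsection{Selecting sheets of a covering}

Let $\pi\colon\wK\to K$ be an $n$-sheeted covering of a finite simplicial complex, and give $\wK$ the lifted triangulation. Each closed simplex of $K$ has $n$ pairwise disjoint lifts. For a vertex $v$ of $\wK$, let $\beta_v\colon\wK\to[0,1]$ be its barycentric coordinate and let $\St(v)=\{\beta_v>0\}$ be its open star. By uniqueness of lifts, $\pi$ is injective on $\St(v)$.

\begin{lem}\label{l:selection}
If $\dim K<n$, there are continuous functions $\rho_v\colon\wK\to[0,1]$, one for each vertex $v$ of $\wK$, such that
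\begin{itemize}
\item[\textup{(i)}] their supports are pairwise disjoint and $\supp(\rho_v)\subseteq\St(v)$;
\item[\textup{(ii)}] the open sets $\pi(\mathrm{int}\,\rho_v^{-1}(1))$ cover $K$.
\end{itemize}
\end{lem}

\begin{proof}
Assign distinct prime numbers $w_v$ to the vertices of $\wK$, and put
\[
\mu_v=w_v\beta_v-\max_{u\neq v}\,w_u\beta_u ,
\]
where an empty maximum is $0$. The sets $\{\mu_v>0\}\subseteq\St(v)$ are pairwise disjoint. We claim that their union meets every fibre of $\pi$.

Suppose that it misses the fibre $\{z_1,\ldots,z_n\}$ over $y$. Let $\sigma$ be the simplex of $K$ containing $y$ in its interior, and let $\sigma_j$ be its lift through $z_j$. The largest of the numbers $w_v\beta_v(z_j)$ is attained at least twice, so $\sigma_j$ has distinct vertices $u_j$ and $v_j$ with
\begin{equation}\label{e:tie}
w_{u_j}\,\beta_{\pi(u_j)}(y)=w_{v_j}\,\beta_{\pi(v_j)}(y)>0 ,
\end{equation}
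where $\beta$ now denotes barycentric coordinates in $K$. The $n$ pairs $\{\pi(u_j),\pi(v_j)\}$ are the edges of a multigraph on the vertices of $\sigma$. There are at most $n$ such vertices, so the multigraph contains a cycle, possibly of length two. Exchange $u_j$ and $v_j$ where necessary, so that the cycle traverses each of its edges from $\pi(u_j)$ to $\pi(v_j)$, and multiply the equations \eqref{e:tie} around it. The barycentric coordinates cancel, leaving $\prod w_{u_j}=\prod w_{v_j}$. But the simplices $\sigma_j$ are disjoint, so all the primes in this equation are different. This contradiction proves the claim.

Since $\pi$ is open and $K$ is compact, there is now a $\delta>0$ such that the sets $\pi(\{\mu_v>2\delta\})$ cover $K$. Put $\rho_v=\chi\circ\mu_v$, where $\chi\colon\mathbb R\to[0,1]$ is continuous, vanishes on $(-\infty,\delta]$ and equals $1$ on $[2\delta,\infty)$.
\end{proof}

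\section{Proof of stability}\label{s:proof}

Assume from now on that $m\geq2p+3$. We define the spaces $C_n$ and check condition (2) of Theorem \ref{t:criterion} in \S\ref{ss:places}. Condition (1) is checked in \S\ref{ss:transfer}, and condition (3) in \S\S\ref{ss:routes}--\ref{ss:parking}. We return to the map $f$ in \S\ref{ss:end}.

\subsection{Parking places}\label{ss:places}

\begin{defn}
Let $\widetilde C_n\subseteq E^n$ be the space of $n$-tuples of pairwise disjoint copies, and put $C_n=\widetilde C_n/\Sigma_n$. We regard its points as $n$-element subsets of $E$. For $r\in\{0,1\}$ let $C_n(M_r)\subseteq C_n$ be the subspace of configurations lying in $M_r$.
\end{defn}

Disjoint copies have disjoint neighbourhoods, so $\widetilde C_n\to C_n$ is a covering. Orbit maps are open, so $C_n(M_r)$ is a subspace of $\Emb(nP,M_r)/(G\wr\Sigma_n)$. It is a union of path-components of that space, and it contains the standard configurations. We do not need to know in advance that it is path-connected.

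Choose a smooth function $\theta\colon[0,2]\to(1,2]$ with $\theta'>0$ and $\theta(r)\geq r$, such that $\theta(r)=r$ near $r=2$. For $t\in[0,1]$, define an embedding $e_t\colon M\to M$ by
\[
e_t(\lambda(w,r))=\lambda\bigl(w,(1-t)r+t\theta(r)\bigr)
\]
on the collar and by the identity elsewhere. Write $e=e_1$. Then
\[
e_0=\id,\qquad e_t(M)\subseteq M_0\ \text{ for }t>0,\qquad e_t(M_1)\subseteq M_1,\qquad e(M)\subseteq M_1 .
\]
Hence the inclusions of $C_n(M_0)$ and $C_n(M_1)$ into $C_n$ are homotopy equivalences, with homotopy inverses induced by $e$. The case $n=1$ shows that $E_0$ is path-connected, so by Lemma \ref{l:charts} any two of its points are joined by a route in $E_0$.

Since $2p<m-1$, repeated use of Lemma \ref{l:disjoint} with $N=U=\partial M$ gives pairwise disjoint copies
\[
b_1=[\iota],\;b_2,\;b_3,\;\ldots
\]
in $\partial M$, each represented by an embedding smoothly isotopic to $\iota$ within $\partial M$. Define
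\[
s\colon C_{n-1}\to C_n,\quad s(c)=e(c)\cup\{b_1\},
\qquad\text{and}\qquad
V_j=\{c\in C_n\mid b_j\in c\}.
\]

\begin{lem}\label{l:two}
These data satisfy condition \textup{(2)} of Theorem \ref{t:criterion}.
\end{lem}

\begin{proof}
Put $b_J=\{b_j\mid j\in J\}$. Define $\del_J\colon V_J\to C_{n-|J|}$ by deleting $b_J$, and define $\add_J\colon C_{n-|J|}\to V_J$ by $c\mapsto e(c)\cup b_J$. The homotopies $c\mapsto e_t(c)$ and $c\sqcup b_J\mapsto e_t(c)\sqcup b_J$ show that these maps are homotopy inverse. The second homotopy is well-defined because $e_t(c)$ misses $\partial M$ for $t>0$. The inclusion $V_{J\cup\{j\}}\subseteq V_J$ corresponds to
\[
\del_J\circ\add_{J\cup\{j\}}\colon\; c\longmapsto e(c)\cup\{b_j\},
\]
and moving $b_j$ to $b_1$ within $\partial M$ gives a homotopy from this map to $s$.
\end{proof}

\subsection{Split-injectivity}\label{ss:transfer}

The following is Dold's argument \cite{Dol62}, with the left inverse written out.

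\begin{lem}\label{l:one}
The map $s_*\colon H_*(C_n)\to H_*(C_{n+1})$ has a left inverse.
\end{lem}

\begin{proof}
A singular simplex $\Delta^i\to C_n$ lifts to $\widetilde C_n$, uniquely up to permutation, so it determines a set of $n$ maps $\Delta^i\to E$. Summing over all ways of deleting $k$ of these defines a chain map $\tau_k\colon S(C_n)\to S(C_{n-k})$. Thus $\tau_0=\id$, and we set $\tau_k=0$ for $k>n$. Separating the terms in which $b_1$ is kept from those in which it is deleted gives $\tau_k\circ s=s\circ\tau_k+e\circ\tau_{k-1}$ for $k\geq1$. Since $e$ induces the identity on homology, on $H_*(C_n)$ we obtain
\[
\Bigl(\,\sum_{k=1}^{n+1}(-1)^{k-1}s_*^{k-1}\tau_k\Bigr)\circ s_*
=\sum_{k=1}^{n+1}(-1)^{k-1}\bigl(s_*^{k}\tau_k+s_*^{k-1}\tau_{k-1}\bigr)=\tau_0=\id.\qedhere
\]
\end{proof}

\subsection{Routes to the boundary}\label{ss:routes}

Let $n\geq1$, let $K$ be a finite simplicial complex, and let $g\colon K\to C_n(M_1)$ be a map. There is an associated $n$-sheeted covering
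\[
\pi\colon\wK=\{(y,x)\in K\times E\mid x\in g(y)\}\longrightarrow K .
\]
For $z=(y,x)\in\wK$, write $x_z=x$, and let $R_z\subseteq M_1$ be the union of the images of the remaining $n-1$ members of $g(y)$. The compact set $R_z$ depends continuously on $z$ for the Hausdorff distance. (It is empty if $n=1$.)

\begin{lem}\label{l:routes}
There is an $\epsilon>0$ such that, for every $z\in\wK$ and every $j\geq1$, some route $\gamma$ from $x_z$ to $b_j$ satisfies
\[
|\gamma|\cap\partial M=|b_j|\qquad\text{and}\qquad\dist(|\gamma|,R_z)>2\epsilon .
\]
In particular, $\dist(|x_z|,R_z)>2\epsilon$ for every $z$.
\end{lem}

\begin{proof}
As $\wK$ is compact, it suffices to find an $\epsilon$ that works for all $j$ and all points $z'$ near a given point $z$. Choose a route $\alpha$ in $E_0$ from $x_z$ to $[\iota_1]$. Both of its endpoints miss $R_z$, and $(p+1)+p<m$. So Lemma \ref{l:disjoint}, with $U=M_0\smallsetminus(|x_z|\cup\iota_1(P))$, lets us arrange that $|\alpha|$ misses $R_z$ without moving the endpoints. The closed set
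\[
Z=|\alpha|\cup\lambda(\partial M\times[0,1])
\]
is then disjoint from the compact set $R_z$. Choose $\epsilon>0$ with $\dist(Z,R_z)>4\epsilon$, and let $B$ be an $\epsilon$-chart containing $x_z$.

For $z'$ near $z$, the copy $x_{z'}$ lies in $B$ and $R_{z'}$ lies in the $\epsilon$-neighbourhood of $R_z$. Let $\gamma$ run from $x_{z'}$ to $x_z$ in $B$, then follow $\alpha$, then perform the isotopy from $b_1$ to $b_j$ in the level $\lambda(\partial M\times\{1\})$, and finally descend along the collar lines to $b_j$. Its trace meets $\partial M$ exactly in $|b_j|$. The trace also lies in the $\epsilon$-neighbourhood of $Z$, so its distance from $R_{z'}$ exceeds $2\epsilon$.
\end{proof}

\subsection{Parking a family of configurations}\label{ss:parking}

\begin{prop}\label{p:parking}
The subspaces $V_j\subseteq C_n$ satisfy condition \textup{(3)} of Theorem \ref{t:criterion}.
\end{prop}

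\begin{proof}
Let $g\colon K\to C_n$ be a map, where $K$ is a finite simplicial complex with $\dim K<n$. After applying the homotopy $e_t$, we may assume that $g$ takes values in $C_n(M_1)$. We use the notation of \S\ref{ss:routes}, and fix $\epsilon$ as in Lemma \ref{l:routes}.

\smallskip
\textbf{Step 1.} (Subdividing.)
By Lemma \ref{l:charts} and compactness, we may subdivide $K$ so finely that each vertex $v$ of the lifted triangulation of $\wK$ has an $\epsilon$-chart $B_v$ with the following property:
\begin{equation}\label{e:fine}
\text{if $z\in\St(v)$, then $x_z\in B_v$ and $R_z$ lies in the $\epsilon$-neighbourhood of $R_v$.}
\end{equation}
Label the vertices of $\wK$ by $1,\ldots,\ell$, so that each vertex $v$ has its own parking place $b_v$.

\smallskip
\textbf{Step 2.} (Choosing disjoint routes.)
For $v=1,\ldots,\ell$ in turn, we choose a route $\gamma_v$ whose trace misses those of $\gamma_1,\ldots,\gamma_{v-1}$ and which satisfies
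\begin{equation}\label{e:routes}
\gamma_v(0)\in B_v,\qquad\gamma_v(1)=b_v,\qquad|\gamma_v|\cap\partial M=|b_v|,\qquad\dist(|\gamma_v|,R_v)>2\epsilon .
\end{equation}
Lemma \ref{l:routes} supplies a route satisfying \eqref{e:routes}. The parking places are disjoint, so its trace meets the earlier traces only in $M_0$. Since $2(p+1)<m$, Lemma \ref{l:disjoint} moves it off them by a diffeomorphism supported in $M_0$. This preserves the two middle conditions of \eqref{e:routes}, and it preserves the other two if the diffeomorphism is close enough to the identity.

Contracting $B_v$ to the point $\gamma_v(0)$ and then following $\gamma_v$ gives a homotopy
\[
h_v\colon B_v\times[0,1]\longrightarrow B_v\cup\gamma_v([0,1])\subseteq E,
\qquad h_v(x,0)=x,\quad h_v(x,1)=b_v .
\]

\smallskip
\textbf{Step 3.} (Moving the copies.)
Take functions $\rho_v$ as in Lemma \ref{l:selection}. For $z\in\wK$ and $t\in[0,1]$, define
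\[
x_z^t=\begin{cases}
h_v(x_z,\,t\rho_v(z))&\text{if }z\in\supp(\rho_v),\\
x_z&\text{if }\rho_v(z)=0\text{ for all }v.
\end{cases}
\]
These formulas are defined on a finite closed cover and agree on overlaps, so $x_z^t$ is continuous in $(z,t)$. For each $z$ and $t$, at least one of the following holds:
\begin{itemize}
\item[(a)] $d_H(x_z^t,x_z)<\epsilon$;
\item[(b)] $|x_z^t|\subseteq|\gamma_v|$ for some vertex $v$ with $z\in\St(v)$.
\end{itemize}
Let $z\neq z'$ lie in the same fibre of $\pi$, so that $|x_{z'}|\subseteq R_z$. We check that $x_z^t$ and $x_{z'}^t$ are disjoint. By symmetry there are three cases.
\begin{itemize}
\item[$\circ$] Both satisfy (a). Then they are disjoint because $\dist(|x_z|,R_z)>2\epsilon$.
\item[$\circ$] The point $z$ satisfies (b), with vertex $v$, and $z'$ satisfies (a). Then $|x_{z'}^t|$ lies in the $\epsilon$-neighbourhood of $R_z$, hence in the $2\epsilon$-neighbourhood of $R_v$ by \eqref{e:fine}. So it misses $|\gamma_v|$ by \eqref{e:routes}.
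\item[$\circ$] Both satisfy (b), with vertices $v$ and $v'$. Then $v\neq v'$, because $\pi$ is injective on $\St(v)$, so $|\gamma_v|$ and $|\gamma_{v'}|$ are disjoint.
\end{itemize}
Thus $g_t(y)=\{x_z^t\mid z\in\pi^{-1}(y)\}$ defines a homotopy of maps $K\to C_n$ with $g_0=g$. If $\rho_v(z)=1$ then $x_z^1=b_v$, so $g_1$ maps the open set $\pi(\mathrm{int}\,\rho_v^{-1}(1))$ into $V_v$. These open sets cover $K$ by Lemma \ref{l:selection}.
\end{proof}

\subsection{Conclusion of the proof}\label{ss:end}

\begin{proof}[Proof of Theorem \ref{t:main}]
Lemmas \ref{l:two} and \ref{l:one} and Proposition \ref{p:parking} verify the hypotheses of Theorem \ref{t:criterion}. Hence the split injection $s_*\colon H_i(C_n)\to H_i(C_{n+1})$ is an isomorphism for $2i<n+1$, that is, for $i\leq\frac n2$.

Since $C_0$ is a point, the case $i=0$ shows that every $C_n$ is path-connected. So are the homotopy equivalent subspaces $C_n(M_1)$ and $C_{n+1}(M_0)$, which are therefore exactly the spaces $X$ and $Y$ of Definition \ref{d:f}. Finally, the homotopy
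\[
X\times[0,1]\longrightarrow C_{n+1},\qquad(c,t)\longmapsto e_t(c)\cup\{[\iota_{(1-t)/2}]\}
\]
runs from $f$ to $s|_X$. Thus the homotopy equivalences $X\hookrightarrow C_n$ and $Y\hookrightarrow C_{n+1}$ identify $f_*$ with $s_*$.
\end{proof}

\phantomsection
\end{document}
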